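\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
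\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\M}{\mathsf M}
\newcommand{\he}{\hookrightarrow_h}

\begin{document}

\title[Realizing normal subgroups by characteristic quotients]{Realizing normal subgroups of the mapping class group by characteristic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A characteristic subgroup $\Gamma$ of a closed surface group $\pi$ determines a normal subgroup of the mapping class group, namely the kernel of the outer action on $\pi/\Gamma$. Ivanov asked whether every normal subgroup is commensurable with such a kernel. We settle this in every genus at least two. Every normal subgroup of the extended mapping class group is \emph{equal} to such a kernel. A normal subgroup of the orientation-preserving group is commensurable with one exactly when it is commensurable with its mirror image, and this condition can fail. We also show that $\pi/\Gamma$ can be chosen simple, with outer automorphism group the prescribed quotient of the extended mapping class group, and we prove the same for free groups. The main tool is a combination theorem in which large subsurface projections are used to certify malnormality.
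\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of mapping class groups has long been guided by a comparison with arithmetic groups. For $n\ge3$, every normal subgroup of $\mathrm{SL}_n(\Z)$ is commensurable with the kernel of the action on a quotient $(\Z/m\Z)^n$ of $\Z^n$, where $m=0$ is allowed. These kernels have a direct analogue for surfaces. Throughout, $S$ is a closed oriented surface of genus at least $2$ with fundamental group $\pi$. We write $\Mod(S)$ for its mapping class group and $\Mod^\pm(S)\cong\Out(\pi)$ for the extended group, which includes orientation-reversing classes. Each characteristic subgroup $\Gamma\le\pi$ gives a homomorphism
\[\Mod(S)\to\Out(\pi/\Gamma),\]
and we call its kernel a \emph{characteristic kernel}. The congruence subgroups, the Torelli group and the terms of the Johnson filtration are all of this form. The second of Ivanov's fifteen problems on mapping class groups asks whether the construction accounts for all normal subgroups.

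\begin{question}[{Ivanov \cite[\S2]{Ivanov}}]\label{q:ivanov}
Is every normal subgroup of $\Mod(S)$ commensurable with a characteristic kernel?
\end{question}

Here two subgroups are commensurable if their intersection has finite index in both. Since the question was posed, normal subgroups of a very different appearance have been found. Dahmani, Guirardel and Osin \cite{DGO} constructed free, purely pseudo-Anosov normal subgroups, and Clay, Mangahas and Margalit \cite{CMM} constructed normal right-angled Artin subgroups that are not free. See \cite{BM,Margalit} for the wider picture. These subgroups are defined by normal generators and come with no evident quotient of $\pi$. To our knowledge, Question~\ref{q:ivanov} has remained open. This paper answers it.

\subsection*{Normal subgroups as kernels}
Our first theorem realizes every normal subgroup exactly, with no need to pass to finite index. Recall that a loop is \emph{filling} if it cannot be homotoped off any essential simple closed curve.

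\begin{introthm}\label{thm:A}
Let $Q$ be either $\Mod^\pm(S)$ or $\Mod(S)$. To each normal subgroup $N$ of $Q$ one can assign a $Q$--invariant normal subgroup $\Gamma_N$ of $\pi$ such that
\[N=\ker\big(Q\to\Out(\pi/\Gamma_N)\big).\]
The assignment can be made so that:
\begin{enumerate}
\item $N\le N'$ if and only if $\Gamma_N\le\Gamma_{N'}$;
\item every nontrivial element of $\Gamma_N$ is filling; and
\item $\pi/\Gamma_N$ is acylindrically hyperbolic, and is finitely presented whenever $N$ has finite index.
\end{enumerate}
\end{introthm}

For $Q=\Mod^\pm(S)$, invariance means that $\Gamma_N$ is characteristic. So Ivanov's question has a positive answer for the extended group. For $\Mod(S)$ itself there is exactly one obstruction. The \emph{mirror image} $N^*$ of a normal subgroup $N$ of $\Mod(S)$ is its conjugate by any orientation-reversing class.

\begin{corollary}\label{cor:ivanov}
A normal subgroup $N$ of $\Mod(S)$ is a characteristic kernel if and only if $N=N^*$. It is commensurable with a characteristic kernel if and only if it is commensurable with $N^*$. In every genus at least $2$ there are normal subgroups that are not commensurable with their mirror images.
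\end{corollary}

\begin{remark}
The subgroups $\Gamma_N$ have infinite index in $\pi$, as Question~\ref{q:ivanov} allows, even when $N$ has finite index. Theorem~\ref{thm:A} therefore does not settle the congruence subgroup problem, which requires $\pi/\Gamma$ to be finite.
\end{remark}

\subsection*{Prescribing the outer automorphism group}
If one gives up properties (1)--(3), the image of the outer action can be controlled along with its kernel. This holds well beyond surface groups.

\begin{introthm}\label{thm:B}
Let $\Pi$ be a non-elementary torsion-free hyperbolic group, such as $\pi$ or a free group of finite rank at least $2$. For every normal subgroup $N$ of $\Out(\Pi)$ there is a characteristic subgroup $\Gamma\le\Pi$ such that $\Pi/\Gamma$ is infinite and simple, and the sequence
\[1\to N\to\Out(\Pi)\to\Out(\Pi/\Gamma)\to1\]
is exact.
\end{introthm}

Thus every quotient of $\Mod^\pm(S)$ has its own Dehn--Nielsen--Baer theorem. The closest earlier work is that of Coulon and Fournier-Facio \cite{CFF}, who produced infinite simple characteristic quotients of such groups $\Pi$ by small cancellation over $\Aut(\Pi)$. The idea of imposing relations in $\Aut(\Pi)$, and the way simplicity is obtained, are taken from their paper. The contribution of Theorem~\ref{thm:B} is that the kernel is arbitrary and the map is onto. For realizations of a given group as an abstract outer automorphism group, see \cite{BW,Minasyan}.

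\subsection*{Combinations of reducible elements}
Let $\dot S$ be $S$ with its basepoint removed, so that $\Mod^\pm(\dot S)\cong\Aut(\pi)$. A normal subgroup $\widetilde N$ of $\Aut(\pi)$ acts trivially on $\pi/(\widetilde N\cap\pi)$. Our task is to lift $N$ to a normal subgroup $\widetilde N$ so sparse that nothing else acts trivially. We look for its generators inside the subgroup provided by the next theorem.

\begin{introthm}\label{thm:C}
Any elements $g_1,\dots,g_r\in\Mod^\pm(S)$ have lifts $t_1,\dots,t_r\in\Mod^\pm(\dot S)$ that freely generate a malnormal, hyperbolically embedded subgroup whose orbit map to the curve graph $\cc(\dot S)$ is a quasi-isometric embedding.
\end{introthm}

The proof follows the method of Aougab, Bray, Dowdall, Hoganson, Maloni and Whitfield \cite[Corollary 2.7 and Theorem 6.4]{ABDHMW}, which has antecedents in work of Mangahas \cite{Mangahas}. They map a tree equivariantly to the curve graph, use reducible elements to create a large subsurface projection at each turn, and show that these projections persist along whole paths. We add the observation that the \emph{sizes} of the projections can serve as labels. Two translates of the tree that stay close for a long time must display the same labels, and this forces them to coincide.

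Adjusting elements within their cosets to obtain small cancellation is an idea going back to Rips \cite{Rips} and Ol'shanskii \cite{Olshanskii}. Hull \cite{Hull} developed it for acylindrically hyperbolic groups, and his theorem could replace Theorem~\ref{thm:C} wherever finitely many relations are imposed at a time. Theorem~\ref{thm:C} lets us treat each $N$, finitely normally generated or not, by one Dehn filling of one fixed subgroup.

\subsection*{Organization of the paper}
Section~\ref{s:background} states the results we quote. Section~\ref{s:combination} proves a combination theorem for graphs with projections and deduces Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{s:filling} and~\ref{s:rigid}. Section~\ref{s:examples} constructs the examples in Corollary~\ref{cor:ivanov} and shows that some of our hypotheses are needed.

\section{Background and notation}\label{s:background}

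\subsection{Automorphisms and point pushing}
We identify a group $\Pi$ with trivial center with its group of inner automorphisms. Then $\varphi\gamma\varphi^{-1}=\varphi(\gamma)$ for $\varphi\in\Aut(\Pi)$ and $\gamma\in\Pi$. All of our kernels are computed with the following lemma.

\begin{lemma}\label{lem:kernel}
Let $\Pi$ have trivial center and let $\widetilde N$ be normal in $\Aut(\Pi)$. Then $\Gamma=\widetilde N\cap\Pi$ is characteristic in $\Pi$. If $\Pi/\Gamma$ has trivial centralizer in $\Aut(\Pi)/\widetilde N$, then the kernel of $\Out(\Pi)\to\Out(\Pi/\Gamma)$ is the image of $\widetilde N$.

The same holds with $\Aut(\Pi)$ replaced by a subgroup $G$ containing $\Pi$, with $\Out(\Pi)$ replaced by $G/\Pi$, and with ``characteristic'' replaced by ``$G$--invariant''.
\end{lemma}

\begin{proof}
The subgroup $\Gamma$ is normal in $G$, which means that it is invariant. An element $\varphi\in G$ acts on $\Pi/\Gamma\le G/\widetilde N$ as conjugation by its image. Since the centralizer is trivial, this automorphism is inner exactly when the image of $\varphi$ lies in $\Pi/\Gamma$, that is, when $\varphi\in\Pi\widetilde N$.
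\end{proof}

The Dehn--Nielsen--Baer theorem identifies the Birman exact sequence
\[1\to\pi\to\Mod^\pm(\dot S)\to\Mod^\pm(S)\to1\]
with $1\to\pi\to\Aut(\pi)\to\Out(\pi)\to1$; see \cite[Chapters 4 and 8]{FM}. Elements of $\pi$ correspond to point-pushing maps. Kra \cite{Kra} proved that, on a finite-type surface of negative Euler characteristic, pushing a point along a loop gives a pseudo-Anosov class if and only if the loop is filling.

\subsection{Curve graphs and subsurface projections}
An isometry is \emph{loxodromic} if its orbits are quasi-isometrically embedded copies of $\Z$, and \emph{elliptic} if they are bounded. For the surfaces $\Sigma$ occurring here, the curve graph $\cc(\Sigma)$ is hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosovs \cite{MM1}. A curve $u$ that meets a non-annular essential subsurface $Y$ essentially has a nonempty bounded projection $\pr_Y(u)\subset\cc(Y)$. We put $d_Y(u,v)=\diam(\pr_Y(u)\cup\pr_Y(v))$.

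\begin{theorem}[{Masur--Minsky \cite[Theorem 3.1]{MM2}}]\label{thm:bgi}
There is a constant $\M$, depending only on $\Sigma$, with the following property. If $Y$ is a proper essential subsurface and every vertex of some geodesic from $u$ to $v$ in $\cc(\Sigma)$ has nonempty projection to $Y$, then $d_Y(u,v)\le\M$.
\end{theorem}

\subsection{Hyperbolically embedded subgroups}
Let $H\le G$, and let $\Ac$ be a possibly infinite set such that $\Ac\cup H$ generates $G$. Following \cite{DGO}, we say $H$ is \emph{hyperbolically embedded}, and write $H\he(G,\Ac)$, if:
\begin{itemize}
\item the Cayley graph $\Cay(G,\Ac\sqcup H)$ is hyperbolic; and
\item for each $n$, only finitely many elements of $H$ are joined to $1$ by a path of length at most $n$ that uses no $H$--labeled edge between two elements of $H$.
\end{itemize}
Finite families of subgroups are treated similarly, and each member of a hyperbolically embedded family is itself hyperbolically embedded. Such a subgroup is \emph{almost malnormal}: $H\cap gHg^{-1}$ is finite whenever $g\notin H$ \cite[Proposition 4.33]{DGO}.

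Suppose $G$ acts on a graph with a vertex $\alpha$. A subgroup $F$ is \emph{geometrically separated} if for every $\epsilon\ge0$ there is $R$ such that the following holds. If two points of $F\alpha$ at distance at least $R$ both lie within $\epsilon$ of $gF\alpha$, then $g\in F$. The next criterion is due to Dahmani, Guirardel and Osin \cite[Theorem 4.42]{DGO}. The control on $\Ac$ comes from \cite[Theorem 3.9]{AMS} and the \v{S}varc--Milnor lemma.

\begin{theorem}\label{thm:criterion}
Let $G$ act coboundedly on a hyperbolic graph $X$. Let $F\le G$ be finitely generated and geometrically separated, and suppose its orbit map is a quasi-isometric embedding. Then $F\he(G,\Ac)$ for a generating set $\Ac$ of $G$ such that the orbit map $\Cay(G,\Ac)\to X$ is a quasi-isometry.
\end{theorem}

\begin{theorem}[{Dehn filling \cite[Theorems 7.15 and 7.19]{DGO}}]\label{thm:filling}
Let $\Ac$ generate $G$, let $\{H_1,\dots,H_s\}\he(G,\Ac)$, and let $Z\subset G$ be finite. There is a finite set $\Fc\subset G\setminus\{1\}$ such that, for any normal subgroups $J_i\lhd H_i$ disjoint from $\Fc$, the normal closure $J$ of $\bigcup J_i$ in $G$ satisfies:
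\begin{enumerate}
\item $J\cap H_i=J_i$, and the groups $H_i/J_i$ are hyperbolically embedded in $G/J$;
\item $Z$ injects into $G/J$; and
\item each element of $J$ is conjugate into some $J_i$ or is loxodromic on $\Cay(G,\Ac)$.
\end{enumerate}
\end{theorem}

In \cite{DGO}, item (3) is stated for the relative Cayley graph. This implies the version above, because distances in $\Cay(G,\Ac)$ are at least as large.

\subsection{Acylindrical hyperbolicity}
An isometric action is \emph{acylindrical} if for each $\epsilon$ there are $R,B$ such that at most $B$ elements move each of two points at distance at least $R$ by at most $\epsilon$. For such an action on a hyperbolic graph, every element is elliptic or loxodromic. A subgroup is \emph{non-elementary} if it has unbounded orbits and is not virtually cyclic. The action of $\Mod^\pm(S)$ on $\cc(S)$ is acylindrical \cite{Bowditch}.

A group $G$ is \emph{acylindrically hyperbolic} if it acts acylindrically and non-elementarily on some hyperbolic Cayley graph $\Cay(G,\Ac)$. Equivalently, it has an infinite proper hyperbolically embedded subgroup. This property passes to infinite normal subgroups \cite[Theorem 1.2 and Corollary 1.5]{Osin}.

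Each loxodromic element $h$ lies in a unique maximal virtually cyclic subgroup $E(h)$, which consists of the elements conjugating a nonzero power of $h$ to a power of $h$. Two \emph{elements} are called commensurable if they have nonzero powers that are conjugate. The following facts are needed only in Sections~\ref{s:rigid} and~\ref{s:examples}.

\begin{theorem}\label{thm:AH}
Let $G$ act acylindrically on a hyperbolic graph $\Cay(G,\Ac)$, and let $U\le G$ be non-elementary.
\begin{enumerate}
\item \textup{\cite[\S7]{Osin}} Every infinite normal subgroup of $U$ is non-elementary.
\item \textup{\cite[Lemmas 5.5 and 5.6]{Hull}} There is a largest finite subgroup $E(U)$ of $G$ normalized by $U$. For every $n$, the group $U$ contains $n$ pairwise non-commensurable loxodromic elements $b$ with $E(b)=\langle b\rangle\times E(U)$.
\item \textup{\cite[Theorem 6.8]{DGO}, \cite[\S3]{AMS}} If $h_1,\dots,h_s\in G$ are pairwise non-commensurable loxodromic elements, then $\{E(h_1),\dots,E(h_s)\}\he(G,\Ac)$.
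\item \textup{\cite[Theorem 7.1]{AMS}} Suppose $E(U)=1$. If a homomorphism $\psi\colon U\to G$ sends every loxodromic $h\in U$ to an element commensurable with $h$ in $G$, then $\psi$ is conjugation by an element of $G$.
\end{enumerate}
\end{theorem}

\section{Large projections and the proof of Theorem~\ref{thm:C}}\label{s:combination}

We will use the combination theorem both in the curve graph and in coned-off Cayley graphs, so we isolate the properties that its proof needs.

\begin{definition}[Projections]\label{def:projections}
Let $G$ act with finitely many vertex orbits on a connected hyperbolic graph $X$, and let $\alpha$ be a vertex. A \emph{system of projections} assigns to each $\beta\in G\alpha$ a function $d_\beta(u,v)\in[0,\infty)$ of vertices $u,v\ne\beta$. We require that:
\begin{enumerate}
\item[(P1)] each $d_\beta$ is symmetric and satisfies the triangle inequality;
\item[(P2)] $d_{g\beta}(gu,gv)=d_\beta(u,v)$ for all $g\in G$; and
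\item[(P3)] there is a constant $\M$ such that $d_\beta(u,v)\le\M$ whenever some geodesic from $u$ to $v$ misses $\beta$.
\end{enumerate}
\end{definition}

\begin{definition}[Twisting and transverse elements]\label{def:twisting}
An element $b\in\stab(\alpha)$ is \emph{twisting} if:
\begin{enumerate}
\item[(T1)] $d_\alpha(u,b^nv)\to\infty$ as $|n|\to\infty$, for all vertices $u,v\neq\alpha$; and
\item[(T2)] no nontrivial finite order element of $\stab(\alpha)$ commutes with a nonzero power of $b$.
\end{enumerate}
An element $x\in G$ is \emph{transverse} if $x\alpha\ne\alpha$ and $\stab(\alpha)\cap\stab(x\alpha)$ is finite.
\end{definition}

\begin{theorem}\label{thm:combination}
Given a system of projections, let $b$ be twisting and let $x_1,\dots,x_r$ be transverse elements, not necessarily distinct. There are integers $k_i,l_i,m_i,n_i$ such that the elements
\begin{equation}\label{eq:t}
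t_i=b^{k_i}\,x_i\,b^{l_i}\,x_i^{-1}\,b^{m_i}\,x_i\,b^{-n_i}\qquad(1\le i\le r)
\end{equation}
freely generate a geometrically separated subgroup whose orbit map to $X$ is a quasi-isometric embedding.
\end{theorem}

\begin{proof}
Put $D=\max_i d(\alpha,x_i\alpha)$. Choose $C$ with $d_\beta(\alpha,x_i\alpha)\le C$ for all $i$ and all $\beta\in G\alpha\setminus\{\alpha,x_i\alpha\}$. This is possible by (P3), since a geodesic has finitely many vertices. Neither constant depends on the exponents.

Let $F$ be the abstract free group on symbols $t_1,\dots,t_r$, acting on $X$ through \eqref{eq:t}. Let $T$ be its Cayley tree with every edge divided into three. Write $1,a_i,a_i',t_i$ for the successive vertices between $1$ and $t_i$. Define an $F$--equivariant map $\phi$ from the vertices of $T$ to $G\alpha$ by
\[\phi(1)=\alpha,\qquad\phi(a_i)=b^{k_i}x_i\alpha,\qquad\phi(a_i')=b^{k_i}x_ib^{l_i}x_i^{-1}\alpha.\]
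Adjacent vertices are sent to a $G$--translate of one of the pairs $\{\alpha,x_i\alpha\}$.

For distinct neighbors $v',v''$ of a vertex $v$, call $d_{\phi(v)}(\phi(v'),\phi(v''))$ an \emph{angle at $v$}. The neighbors of $1$ have images $b^{k_i}x_i\alpha$ and $b^{n_i}x_i^{-1}\alpha$. By (T1), if we take the $2r$ integers $k_i,n_i$ far enough apart, then all angles at $1$ exceed $C+6\M$. By (P2), the angles at $a_i$ and $a_i'$ are
\[d_\alpha(x_i^{-1}\alpha,\,b^{l_i}x_i^{-1}\alpha)\qquad\text{and}\qquad d_\alpha(x_i\alpha,\,b^{m_i}x_i\alpha).\]
Using (T1) again, choose $l_1,m_1,\dots,l_r,m_r$ in turn so that these $2r$ angles are distinct and exceed all angles at $1$.

We also take each $l_i$ large enough that
\begin{equation}\label{eq:rigid}
\text{only the identity of $G$ fixes each of }\phi(1),\ \phi(a_i),\ \phi(a_i').
\end{equation}
To see that this can be done, note that this triple is a translate of $(x_i^{-1}\alpha,\alpha,b^{l_i}x_i^{-1}\alpha)$. The latter has pointwise stabilizer $E\cap b^{l_i}Eb^{-l_i}$, where $E=\stab(\alpha)\cap\stab(x_i^{-1}\alpha)$ is finite. If this intersection were nontrivial for infinitely many exponents, there would be $e\in E\setminus\{1\}$ and $l\ne l'$ with $b^leb^{-l}=b^{l'}eb^{-l'}$. That contradicts (T2).

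The next claim says that the large projections persist along paths, and that no others appear.

\begin{claim}\label{claim:persist}
Let $\alpha_0,\dots,\alpha_n$ be the images of the successive vertices of a geodesic in $T$.
\begin{enumerate}
\item Any concatenation $\gamma$ of geodesics $[\alpha_0,\alpha_1],\dots,[\alpha_{n-1},\alpha_n]$ is a geodesic.
\item $d_{\alpha_j}(\alpha_0,\alpha_n)>C+4\M$ for $0<j<n$.
\item $d_\beta(\alpha_0,\alpha_n)\le C+2\M$ for all $\beta\in G\alpha\setminus\{\alpha_0,\dots,\alpha_n\}$.
\end{enumerate}
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\Diamond$}
We prove (1) by induction, the case $n\le1$ being trivial. The part of $\gamma$ ending at $\alpha_{n-1}$ is a geodesic, so the part ending at $\alpha_{n-2}$ misses $\alpha_{n-1}$. Hence $d_{\alpha_{n-1}}(\alpha_0,\alpha_{n-2})\le\M$. Since every angle exceeds $C+6\M$, we get $d_{\alpha_{n-1}}(\alpha_0,\alpha_n)>\M$. By (P3), every geodesic from $\alpha_0$ to $\alpha_n$ passes through $\alpha_{n-1}$, which proves (1).

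For (2), the parts of $\gamma$ before $\alpha_{j-1}$ and after $\alpha_{j+1}$ miss $\alpha_j$. So $d_{\alpha_j}(\alpha_0,\alpha_n)$ is within $2\M$ of the angle $d_{\alpha_j}(\alpha_{j-1},\alpha_{j+1})$.

For (3), the bound follows from (P3) if $\beta\notin\gamma$. Otherwise $\beta$ is interior to some $[\alpha_j,\alpha_{j+1}]$, and
\[d_\beta(\alpha_0,\alpha_n)\le d_\beta(\alpha_0,\alpha_j)+d_\beta(\alpha_j,\alpha_{j+1})+d_\beta(\alpha_{j+1},\alpha_n)\le\M+C+\M.\qedhere\]
\end{proof}

By part (1), $d_T(v,w)\le d(\phi(v),\phi(w))\le D\,d_T(v,w)$ for all vertices $v,w$. Thus $F$ embeds in $G$ and its orbit map is a quasi-isometric embedding.

It remains to prove geometric separation. Let $u,u'\in F\alpha$ and $v,v'\in gF\alpha$ satisfy
\[d(u,v)\le\epsilon,\qquad d(u',v')\le\epsilon,\qquad d(u,u')\ge2\epsilon+10D.\]
Let $\alpha_0,\dots,\alpha_n$ be the sequence from $u$ to $u'$ obtained by applying $\phi$ to a geodesic of $T$. Let $\beta_0,\dots,\beta_m$ be the sequence from $v$ to $v'$ obtained in the same way from $g\phi$.

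Call $\beta\in G\alpha$ \emph{central} if it is more than $\epsilon$ from both $u$ and $u'$. A central vertex lies on neither $[u,v]$ nor $[u',v']$, so
\[|d_\beta(u,u')-d_\beta(v,v')|\le2\M.\]
By parts (2) and (3) of the claim, a central vertex belongs to one of the two sequences if and only if it belongs to the other.

Points of $F\alpha$ occur along the first sequence at intervals of length at most $3D$. We can therefore find four successive terms, all more than $\epsilon+D$ from $u$ and $u'$, which form the image of one whole edge of the undivided Cayley tree. After translating everything by an element of $F$, these terms are $\phi(1),\phi(a_i),\phi(a_i'),\phi(t_i)$, in this order or the reverse. They are central, so they occur in the second sequence.

Let $\alpha_j,\alpha_{j+1}$ be two of these four terms. Any term strictly between them in the second sequence is interior to a geodesic from $\alpha_j$ to $\alpha_{j+1}$. It is then central, so it belongs to the first sequence, and this contradicts part (1) of the claim. The four terms are therefore successive in the second sequence as well. In other words, there is a geodesic $w_0,w_1,w_2,w_3$ in $T$ with
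\[\big(g\phi(w_0),g\phi(w_1),g\phi(w_2),g\phi(w_3)\big)=\big(\phi(1),\phi(a_i),\phi(a_i'),\phi(t_i)\big).\]
By (P2), its angles at $w_1$ and $w_2$ equal the angles at $a_i$ and $a_i'$. Our choice of exponents now forces $w_1\in Fa_i$ and $w_2\in Fa_i'$. Hence $(w_0,w_1,w_2)=(f,fa_i,fa_i')$ for some $f\in F$. By \eqref{eq:rigid} we have $gf=1$, so $g\in F$.
\end{proof}

\subsection{Two systems of projections}

\begin{lemma}\label{lem:curves}
Let $G$ be $\Mod^\pm(\dot S)$ or $\Mod(\dot S)$, and let $\alpha$ be a nonseparating curve. Then $\cc(\dot S)$ has a system of projections for which $\pi$ contains a twisting element and every coset of $\pi$ contains a transverse element.
\end{lemma}

\begin{proof}
For a nonseparating curve $\beta$, let $Y_\beta$ be the complement of an annular neighborhood of $\beta$, and put $d_\beta=d_{Y_\beta}$. Properties (P1) and (P2) are immediate. Every curve other than $\beta$ has nonempty projection to $Y_\beta$, so (P3) is Theorem~\ref{thm:bgi}.

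Let $b\in\pi$ be represented by a loop that lies in $S\setminus\alpha$ and fills it. Then $b$ fixes $\alpha$. By Kra's theorem it acts loxodromically on $\cc(Y_\alpha)$, which gives (T1).

For (T2), suppose that $e\ne1$ has finite order and commutes with $b^n$, where $n\ne0$. By Nielsen realization, $e$ is induced by an isometry of a hyperbolic metric on $S$ that fixes the basepoint. Lift it to an isometry $\tilde e$ of $\mathbb H^2$ fixing the lifted basepoint. Then $\tilde e$ has finite order and commutes with the deck transformation $b^n$, so it fixes the axis of $b$ pointwise. It is therefore the reflection in this axis. The closed geodesic of $b$ now lies in the fixed set of an orientation-reversing isometry of $S$. That set is a $1$--manifold, so $b$ is freely homotopic to a power of a simple loop. This is impossible, since $b$ fills $S\setminus\alpha$.

Finally, let $g\in G$ and let $h\in\pi$ be filling. Since $h$ is loxodromic, $d(\alpha,h^ng\alpha)\ge3$ for large $n$. Two curves at distance at least $3$ fill $\dot S$, so their common stabilizer is finite. Thus $h^ng$ is transverse.
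\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:curves}, choose transverse lifts $x_i$ of the $g_i$ and a twisting element $b\in\pi$. The elements $t_i$ of \eqref{eq:t} are again lifts of the $g_i$. Theorems~\ref{thm:combination} and~\ref{thm:criterion} give every conclusion except malnormality, which holds because the subgroup is almost malnormal and torsion-free.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $b$ have infinite order and suppose $\langle b\rangle\he(G,\Ac)$. Then $G$ acts on a hyperbolic graph with a system of projections for which $b$ is twisting and every element outside $\langle b\rangle$ is transverse.
\end{lemma}

\begin{proof}
Form $X$ from $\Cay(G,\Ac)$ by adding a vertex for each coset $g\langle b\rangle$ and joining it to the elements of that coset. Then $X$ is quasi-isometric to $\Cay(G,\Ac\sqcup\langle b\rangle)$, so it is hyperbolic. Let $\alpha$ be the vertex $\langle b\rangle$. Give the neighbors $gb^n$ of a vertex $\beta=g\langle b\rangle$ the metric coming from $n\in\Z$. Let $\pr_\beta(u)$ be the set of neighbors of $\beta$ lying on geodesics from $\beta$ to $u$, and put $d_\beta(u,v)=\diam(\pr_\beta(u)\cup\pr_\beta(v))$.

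We check (P3) by the usual thin triangle argument. Choose an integer $\delta$ such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on another side. Let $[u,v]$ miss $\beta$, and let $u',v'$ be the neighbors of $\beta$ on geodesics $[\beta,u]$ and $[\beta,v]$. Consider the vertex of $[\beta,u]$ at distance $\min\{\delta+1,d(\beta,u)\}$ from $\beta$. It is joined to $[u,v]\cup[\beta,v]$ by a path of length at most $\delta$ that misses $\beta$. The same holds with $u$ and $v$ exchanged.

Either one of these two paths joins $[\beta,u]$ to $[\beta,v]$, or both end on $[u,v]$ within $2\delta+1$ of $\beta$. In both cases, $u'$ and $v'$ are joined by a path of length at most $8\delta+2$ that misses $\beta$. The finiteness condition for hyperbolic embeddings then bounds their distance in $g\langle b\rangle$ by a uniform constant. This proves (P3). The case $u=v$ shows that each $\pr_\beta(u)$ is bounded, so $d_\beta$ takes finite values.

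Properties (P1), (P2) and (T1) are clear, and (T2) holds because $\stab(\alpha)=\langle b\rangle$ is torsion-free. Elements outside $\langle b\rangle$ are transverse by almost malnormality.
\end{proof}

\section{Dehn filling and the proof of Theorem~\ref{thm:A}}\label{s:filling}

Let $U\lhd L\le G$ with $L/U$ finitely generated, and let $q\colon L\to L/U$ be the quotient map. For Theorem~\ref{thm:A} we will take $U=\pi$ and $L=G$. The extra generality is used in Section~\ref{s:rigid}.

\begin{definition}[Free cover]
A \emph{free cover} of $L/U$ in $(G,\Ac)$, where $\Ac$ generates $G$, is a finitely generated free subgroup
\[F=F'*\langle z_1\rangle*\langle z_2\rangle\le L\]
such that $F\he(G,\Ac)$, the elements $z_1,z_2$ are nontrivial and lie in $U$, the group $F'\cap U$ is nonabelian, and $q(F')=L/U$.
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose $G$ acts on $X$ with a system of projections, that $U$ contains a twisting element, and that every coset of $U$ in $L$ contains a transverse element. Then $L/U$ has a free cover $F$ in some $(G,\Ac)$. Moreover, the orbit maps $F\to X$ and $\Cay(G,\Ac)\to X$ are quasi-isometric embeddings.
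\end{lemma}

\begin{proof}
Apply Theorems~\ref{thm:combination} and~\ref{thm:criterion} to transverse representatives of a finite generating set of $L/U$, together with four transverse elements of $U$. By \eqref{eq:t} we have $q(t_i)=q(x_i)$. Take two of the last four generators as $z_1,z_2$, and let all the remaining ones generate $F'$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $F$ be a free cover of $L/U$ in $(G,\Ac)$, and let $Z\subset G$ be finite. There is a finite-index normal subgroup $W\lhd F'$ with $q(W)=L/U$ and with the following property. For every $N\lhd L/U$, the normal closure $\widetilde N$ of $W\cap q^{-1}(N)$ in $G$ satisfies:
\begin{enumerate}
\item $G/\widetilde N$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup;
\item the image of $U$ in $G/\widetilde N$ is infinite and has trivial centralizer;
\item $Z$ injects into $G/\widetilde N$; and
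\item each element of $\widetilde N$ is conjugate into $F$ or is loxodromic on $\Cay(G,\Ac)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Fc$ be the finite set that Theorem~\ref{thm:filling} gives for $F$ and $Z$. Write each element of $\Fc\cap F$ in normal form for the free product, and let $\Fc'\subset F'\setminus\{1\}$ be the finite set of $F'$--syllables that occur. Add to $\Fc'$ one nontrivial element of $F'\cap U$.

Since $F'$ is a nonabelian free group of finite rank, it embeds in $\mathrm{PSL}_2(\Z)$ with finite index. In particular it contains nonzero powers of both elementary matrices. For a large prime $p$, reduction therefore maps $F'$ onto the simple group $\mathrm{PSL}_2(\Z/p\Z)$, with kernel $W$ disjoint from $\Fc'$. The normal subgroup $F'\cap U$ has nontrivial image, so it also maps onto this simple group. Thus $F'=W(F'\cap U)$, and $q(W)=L/U$.

Given $N$, put $W_N=W\cap q^{-1}(N)\lhd F'$, and let $J$ be the normal closure of $W_N$ in $F$. Then
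\[\overline F:=F/J=(F'/W_N)*\langle z_1\rangle*\langle z_2\rangle.\]
No element of $\Fc'$ lies in $W_N$, so normal forms show that $J$ is disjoint from $\Fc$. Theorem~\ref{thm:filling} gives (3) and (4), and shows that $\overline F$ is a hyperbolically embedded subgroup of $\overline G=G/\widetilde N$. If $\overline F$ is proper, then $\overline G$ is acylindrically hyperbolic. Otherwise the same conclusion holds, because the free factor $\langle z_1\rangle$ is hyperbolically embedded in $\overline F$.

Suppose $g\in\overline G$ commutes with $z_1^n$ and $z_2^n$ for some $n\ge1$. Then $\overline F\cap g\overline Fg^{-1}$ is infinite, so $g\in\overline F$. The centralizer of $z_j^n$ in this free product is $\langle z_j\rangle$, and hence $g\in\langle z_1\rangle\cap\langle z_2\rangle=1$. As $z_1,z_2\in U$, this proves (2). A finite normal subgroup of $\overline G$ is centralized by positive powers of $z_1$ and $z_2$, so it is trivial. This completes (1).
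\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G\le\Aut(\pi)$ be the preimage of $Q$. By Lemmas~\ref{lem:curves} and~\ref{lem:cover}, the group $Q=G/\pi$ has a free cover $F$. Apply Proposition~\ref{prop:lift} with $L=G$, $U=\pi$ and $Z=\emptyset$. For each $N\lhd Q$, set
\[\Gamma_N=\widetilde N\cap\pi.\]
Since $q(W)=Q$, we have $q(W\cap q^{-1}(N))=N$. As $N$ is normal, $q(\widetilde N)=N$ too. By Proposition~\ref{prop:lift}(2) and Lemma~\ref{lem:kernel}, the kernel of $Q\to\Out(\pi/\Gamma_N)$ is exactly $N$.

The subgroup $W$ does not depend on $N$, so $N\le N'$ implies $\Gamma_N\le\Gamma_{N'}$. Conversely, if $\Gamma_N\le\Gamma_{N'}$, then an automorphism that is inner on $\pi/\Gamma_N$ is inner on $\pi/\Gamma_{N'}$. Hence $N\le N'$, and (1) follows.

By Proposition~\ref{prop:lift}(4) and the last assertion of Lemma~\ref{lem:cover}, every nontrivial element of $\widetilde N$ is loxodromic on $\cc(\dot S)$. Kra's theorem now gives (2).

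The group $\pi/\Gamma_N$ is an infinite normal subgroup of $G/\widetilde N$, so it is acylindrically hyperbolic. If $N$ has finite index, then $W\cap q^{-1}(N)$ has finite index in $F'$ and is finitely generated. Since $G$ is finitely presented, so are $G/\widetilde N$ and its finite-index subgroup $\pi/\Gamma_N$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ivanov}]
A characteristic kernel $K$ is normal in $\Mod^\pm(S)$, so $K=K^*$. Conversely, if $N=N^*$, then $N$ is normal in $\Mod^\pm(S)$ and Theorem~\ref{thm:A} shows that it is a characteristic kernel.

If $N$ is commensurable with a characteristic kernel $K$, then $N^*$ is commensurable with $K^*=K$, and hence with $N$. If $N$ is commensurable with $N^*$, then it is commensurable with $N\cap N^*$, which is a characteristic kernel by the first paragraph. The last assertion is proved in Example~\ref{ex:chiral}.
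\end{proof}

\section{Rigid quotients and the proof of Theorem~\ref{thm:B}}\label{s:rigid}

We now add relations inside the normal subgroup, which leaves the quotient by that subgroup unchanged.

\begin{definition}[Good pairs]
A pair $(G,P)$ is \emph{good} if $G$ is a countable acylindrically hyperbolic group with no nontrivial finite normal subgroup, and $P$ is an infinite finitely generated normal subgroup. A \emph{good quotient} of $(G,P)$ is a good pair $(G/K,P/K)$, where $K\le P$ is normal in $G$.
\end{definition}

For each good pair we fix a hyperbolic Cayley graph on which $G$ acts acylindrically and non-elementarily.

\begin{lemma}\label{lem:good}
Let $(G,P)$ be good and let $U$ be a nontrivial normal subgroup of $P$. Then $U$ is non-elementary, $E(U)=1$, and $U$ has trivial centralizer in $G$. If $U\lhd L\le G$ and $L/U$ is finitely generated, then $L/U$ has a free cover in $G$.
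\end{lemma}

\begin{proof}
By Theorem~\ref{thm:AH}(1), $P$ is non-elementary. The finite group $E(P)$ is normal in $G$, so it is trivial. Thus $P$ normalizes no nontrivial finite subgroup. It follows that $U$ is infinite, hence non-elementary. The group $E(U)$ is normalized by $P$, so it is trivial as well.

Theorem~\ref{thm:AH}(2) gives non-commensurable loxodromic elements $b,b'\in U$ with $E(b)=\langle b\rangle$ and $E(b')=\langle b'\rangle$. The centralizer of $U$ lies in $\langle b\rangle\cap\langle b'\rangle=1$. By Theorem~\ref{thm:AH}(3), $\langle b\rangle$ is hyperbolically embedded. No coset of $U$ lies inside $\langle b\rangle$, so Lemmas~\ref{lem:cone} and~\ref{lem:cover} give a free cover.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $(G,P)$ be good, let $Z\subset G$ be finite, and let $u\in P\setminus\{1\}$. There is a good quotient $(\overline G,\overline P)$ into which $Z$ injects and in which $\overline P$ is generated by the $\overline P$--conjugates of the image of $u$.
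\end{lemma}

\begin{proof}
Let $U$ be the normal closure of $u$ in $P$. By Lemma~\ref{lem:good}, we may apply Proposition~\ref{prop:lift} with $L=P$ and $N=P/U$. Then $\widetilde N\le P$, because $P$ is normal in $G$. Also $P=U\widetilde N$, because $q(W)=P/U$. The quotient by $\widetilde N$ has the required properties.
\end{proof}

The next lemma adapts the method used in \cite{AMS} to study automorphisms that preserve normal subgroups.

\begin{lemma}\label{lem:rigid}
Let $(G,P)$ be good and let $Z\subset G$ be finite. Let $\psi\colon P\to P$ be an injective homomorphism that is not conjugation by an element of $G$. There is a good quotient into which $Z$ injects, and an element $c\in P$, such that $c$ has trivial image and $\psi(c)$ does not.
\end{lemma}

\begin{proof}
Enlarge $Z$ to contain $1$ and a nontrivial commutator. By Lemma~\ref{lem:good} and Theorem~\ref{thm:AH}(4), there is a loxodromic $h\in P$ that is not commensurable with $h'=\psi(h)$. The element $h'$ has infinite order, since $\psi$ is injective. Theorem~\ref{thm:AH}(2), with $n=3$, gives a loxodromic $b\in P$ with $E(b)=\langle b\rangle$ that is commensurable with neither $h$ nor $h'$.

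Consider the family consisting of $E(h)$ and $\langle b\rangle$, together with $E(h')$ if $h'$ is loxodromic. It is hyperbolically embedded by Theorem~\ref{thm:AH}(3). Choose $n\ge1$ so that $\langle h^n\rangle$ is normal in $E(h)$ and misses the finite set of Theorem~\ref{thm:filling}. Apply that theorem to $\langle h^n\rangle$ and to the trivial subgroups of the other members. Let $K\le P$ be the resulting normal closure, and put $c=h^n$.

If $h'$ is loxodromic, then $E(h')$ embeds in $G/K$. If $h'$ is elliptic, then $(h')^n$ is neither loxodromic nor conjugate into $\langle h^n\rangle$. In both cases $\psi(c)=(h')^n\notin K$.

Finally, $\langle b\rangle$ is an infinite cyclic hyperbolically embedded subgroup of the nonabelian group $G/K$, and it lies in $P/K$. A finite normal subgroup of $G/K$ centralizes a positive power of $b$. By almost malnormality it lies in $\langle b\rangle$, so it is trivial. Hence $(G/K,P/K)$ is good.
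\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $\Aut(\Pi)$ is finitely generated \cite{DG} and acylindrically hyperbolic \cite{Genevois,GH}. A finite normal subgroup meets the torsion-free normal subgroup $\Pi$ trivially. It therefore centralizes $\Pi$, and so is trivial. Thus $(\Aut(\Pi),\Pi)$ is good. Apply Lemma~\ref{lem:good} and Proposition~\ref{prop:lift} with $L=\Aut(\Pi)$ and $U=\Pi$. We obtain a quotient $G_0$ of $\Aut(\Pi)$ such that, with $P_0$ the image of $\Pi$, the pair $(G_0,P_0)$ is good and $G_0/P_0=\Out(\Pi)/N$.

Fix generators $y_1,\dots,y_s$ of $P_0$. We construct successive good quotients $(G_j,P_j)$. At each stage we keep a finite list of nontrivial \emph{protected} elements, which must stay nontrivial at all later stages. Lemmas~\ref{lem:simple} and~\ref{lem:rigid} allow this, by taking $Z$ to consist of $1$ and the protected elements. Enumerate the following countably many tasks, and carry out one at each stage.

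\begin{itemize}
\item \emph{For each $n\ge1$:} choose $n$ distinct elements of $P_j$ and protect their pairwise ratios.
\item \emph{For each $g\in G_0$:} if $g$ is nontrivial in $G_j$, protect a nontrivial commutator $[g,y_i]$. One exists by Lemma~\ref{lem:good}.
\item \emph{For each $u\in P_0$:} if $u$ is nontrivial in $P_j$, apply Lemma~\ref{lem:simple} to it.
\item \emph{For each $w=(w_1,\dots,w_s)\in P_0^s$:} consider the assignment $y_i\mapsto w_i$ in $P_j$. If it is conjugation by an element of $G_j$, do nothing. Otherwise, arrange that for some word $c$ exactly one of $c(y_1,\dots,y_s)$ and $c(w_1,\dots,w_s)$ is trivial, and protect the other. If the assignment does not define an injective homomorphism, such a word already exists. If it does, such a word exists after applying Lemma~\ref{lem:rigid}.
\end{itemize}

Let $(\widehat G,\widehat P)$ be the direct limit. The first three kinds of task ensure, respectively, that $\widehat P$ is infinite, has trivial centralizer in $\widehat G$, and is simple. Given an automorphism of $\widehat P$, lift the images of the $y_i$ to a tuple $w\in P_0^s$. The task for $w$ cannot have produced a word $c$, since an automorphism preserves both trivial and nontrivial words. So the automorphism is conjugation by an element of $\widehat G$.

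Let $\widetilde N$ be the kernel of $\Aut(\Pi)\to\widehat G$ and put $\Gamma=\widetilde N\cap\Pi$, so that $\Pi/\Gamma=\widehat P$. Each quotient after $G_0$ had its kernel inside $P_j$. Hence $\widehat G/\widehat P=G_0/P_0$, and the image of $\widetilde N$ in $\Out(\Pi)$ is $N$. By Lemma~\ref{lem:kernel}, the map $\Out(\Pi)\to\Out(\widehat P)$ has kernel $N$. It is onto by the preceding paragraph.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{The mirror condition in Corollary~\ref{cor:ivanov}}

\begin{example}\label{ex:chiral}
We construct a normal subgroup of $\Mod(S)$ that is not commensurable with its mirror image. Apply Theorem~\ref{thm:AH}(2) to $G=\Mod^\pm(S)$ and $U=\Mod(S)$, using a Cayley graph equivariantly quasi-isometric to $\cc(S)$. We get a pseudo-Anosov $f\in\Mod(S)$ with $E(f)=\langle f\rangle\times E(U)$. Each element of $E(U)$ commutes with a positive power of every Dehn twist. An orientation-reversing class conjugates positive powers of twists to negative ones, so $E(f)\le\Mod(S)$.

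Let $\tau$ reverse orientation and put $f^*=\tau f\tau^{-1}$. If some $g\in\Mod(S)$ conjugated a nonzero power of $f^*$ to a power of $f$, then $g\tau$ would be an orientation-reversing element of $E(f)$. So $f$ and $f^*$ are not commensurable in $\Mod(S)$. By Theorem~\ref{thm:AH}(3), the pair $\{E(f),E(f^*)\}$ is hyperbolically embedded in $\Mod(S)$.

Apply Theorem~\ref{thm:filling} in $\Mod(S)$ to a sufficiently deep normal subgroup $\langle f^n\rangle\lhd E(f)$ and to the trivial subgroup of $E(f^*)$. The normal closure $N$ of $f^n$ meets $E(f^*)$ trivially, whereas $N^*$ contains $(f^*)^n$. Hence $N\cap N^*$ has infinite index in $N^*$.
\end{example}

\subsection{The genus assumption in Theorem~\ref{thm:A}}

\begin{example}
For the torus, the characteristic subgroups of $\Z^2$ are the subgroups $m\Z^2$. The corresponding kernels in $\mathrm{GL}_2(\Z)$ are trivial or have finite index. On the other hand, $\mathrm{GL}_2(\Z)$ has a nonabelian free normal subgroup of finite index. The commutator subgroup of this free group is normal, infinite and of infinite index, so it is commensurable with none of these kernels.
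\end{example}

\subsection{The torsion assumption in Theorem~\ref{thm:combination}}

\begin{example}
Let $S$ have genus $2$ and let $G=\Mod(S)$ act on $\cc(S)$, with projections to the complements of nonseparating curves. A class that fixes $\alpha$ and is pseudo-Anosov on its complement satisfies (T1), and transverse elements exist as in Lemma~\ref{lem:curves}. However, the hyperelliptic involution fixes every curve, so it belongs to every geometrically separated subgroup with unbounded orbits. No such subgroup is free. Thus (T2) cannot be dropped.
\end{example}

\end{document}
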